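\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\VO}{VO}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\EssCom}{EssCom}
\newcommand{\scpr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
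\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Toeplitz Algebras and Essential Commutants\\ on Spaces without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weighted spaces of $p$-integrable holomorphic functions, $0<p\le\infty$, on domains with a slowly varying metric. If the Bergman projection is band-dominated, we show that the Toeplitz algebra is the closure of the set of Toeplitz operators and consists of the band-dominated operators. We compute its essential commutant and bicommutant, and we estimate the distance to the latter by commutators. This extends theorems of Xia and Hagger to generalized Fock spaces, strongly pseudoconvex domains, arbitrary bounded convex domains and all standard weights on bounded symmetric domains. In the plane we determine exactly when the hypothesis holds, and we construct a bounded domain on which Xia's density theorem is false.
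\end{abstract}

\section{Introduction}

Xia \cite{Xia2015} discovered that, on the Bergman space of the ball and on the Fock space, the Toeplitz operators with bounded symbols are norm dense in the $C^*$-algebra they generate. This algebra and the Toeplitz operators with symbols of vanishing oscillation are essential commutants of each other, up to compact perturbations of the latter \cite{WuZhe,Xia2017,Xia2018}. Using work of Fulsche \cite{Fulsche}, Hagger \cite{Hagger} proved the corresponding statements on the Fock spaces $F^p_\alpha$, $1<p<\infty$, and identified the Toeplitz algebra with the algebra of band-dominated operators. He pointed out that this identification depended on a tool specific to the Fock space.

There has been progress in several directions since. Fulsche \cite{Fulsche2} obtained the density theorem and the essential center on $F^1_\alpha$ and $F^\infty_\alpha$. Wu and Zhao \cite{WuZhao} proved density on the Bergman spaces of the ball for $1<p<\infty$. Dewage \cite{Dewage} proved it for $p=2$ on irreducible bounded symmetric domains of rank $r$ and multiplicity $a$, for weight parameters $\nu>-1+(r-1)a/2$. All of these density theorems use a transitive group of symmetries. For $p=2$, Wang and Xia \cite{WaXi} proved the essential commutant relations on smooth strongly pseudoconvex domains; for the polydisc see \cite{ZhuZha}.

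Here we prove the density theorem and the essential commutant relations without any symmetry and for $0<p\le\infty$. As in \cite{WuZhao,Xia2015}, density comes from the fact that a reproducing kernel is determined by its diagonal. We make this fact uniform over the domain by a normal families argument. For the commutants we follow \cite{Hagger} in working with band-dominated operators first, and we use quantitative forms of arguments from coarse geometry \cite{SpTi,SpZh}.

Let us fix the setting. Let $\Omega\subseteq\C^n$ be a domain with a continuous Hermitian metric $(|\cdot|_z)_{z\in\Omega}$, and put $D(z,r):=\{\zeta\in\C^n:|\zeta-z|_z<r\}$. We assume that the metric is \emph{slowly varying} in the sense of H\"ormander: there is $C_0\ge1$ such that
\begin{equation}\label{eq:slow}
D(z,1)\subseteq\Omega\quad\text{and}\quad C_0^{-1}|\cdot|_z\le|\cdot|_\zeta\le C_0|\cdot|_z\qquad(z\in\Omega,\ \zeta\in D(z,1)).
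\end{equation}
We write $d$ for the associated distance, $B(z,r)$ for its open balls and $\lambda$ for the volume measure. Lipschitz conditions and boundedness of subsets of $\Omega$ refer to $d$ unless stated otherwise, and $z\to\infty$ means that $z$ leaves every compact subset of $\Omega$.

Let $v,w\colon\Omega\to(0,\infty)$ be continuous weights and $m:=w/v$. We assume that for each $z$ there is a holomorphic function $h_z$ on $D(z,1)$ with
\begin{equation}\label{eq:weights}
v\asymp|h_z|\quad\text{and}\quad m\asymp m(z)\qquad\text{on }D(z,1),
\end{equation}
where the implied constants do not depend on $z$. The weight $w$ defines the norm: $F^p$ is the space of holomorphic $u$ with $uw\in L^p(\lambda)$. For $p\ge1$ it is a closed subspace of $X^p:=\{u:uw\in L^p(\lambda)\}$. For $p<1$ we let $X^p$ be an $\ell^p$-sum of local $L^1$-spaces, see Section \ref{sec:cells}. The weight $v$ defines the pairing $\scpr{u}{\eta}:=\int u\overline{\eta}v^2\dd\lambda$. Let $K$ be the reproducing kernel of the holomorphic functions in $L^2(v^2\dd\lambda)$ and $K_z:=K(\cdot,z)$. We assume that there is a bounded projection $P$ of $X^p$ onto $F^p$ such that
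\begin{equation}\label{eq:P}
(Pu)(z)=\scpr{u}{K_z}
\end{equation}
for all compactly supported $u\in X^p$ (for all $u\in X^p$ if $p=\infty$). The Toeplitz operator with symbol $f\in L^\infty(\Omega)$ is $T_f:=PM_f|_{F^p}$, where $M_f$ is multiplication by $f$. The closed algebra generated by these operators is denoted by $\Tc^p$.

Write $\chi_E:=M_{\1_E}$. An operator $S\in\Lc(X^p)$ is a \emph{band operator} if there is an $R$, called a band-width, such that $\chi_ES\chi_{E'}=0$ whenever $d(E,E')>R$. Norm limits of band operators are \emph{band-dominated} and form the algebra $\BDO^p$. As in \cite{Hagger} we set
\[\Ac^p:=\{A\in\Lc(F^p):AP\in\BDO^p\}.\]
Let $\VO_b$ be the set of bounded continuous $f$ with $\sup_{\zeta\in B(z,1)}|f(z)-f(\zeta)|\to0$ as $z\to\infty$. We write $\Kc$ for the compact operators on $F^p$, $\norm{\cdot}_e$ for the distance to the compact operators, and $\EssCom(\mathcal S)$ for the set of operators that commute with every element of $\mathcal S$ modulo $\Kc$. Finally, let
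\[\beta(A):=\sup\{\norm{[T_f,A]}_e:f\in\VO_b,\ -1\le f\le1\}.\]

\begin{thmA}
Let $0<p\le\infty$ and assume that $P$ is band-dominated.
\begin{itemize}
\item[(i)] $\Tc^p=\Ac^p=\overline{\{T_f:f\text{ bounded and Lipschitz}\}}$.
\item[(ii)] $\EssCom(\{T_f:f\in\VO_b\})=\Tc^p+\Kc$, and $\Kc\subseteq\Tc^p$ if $1<p<\infty$. For every $A\in\Lc(F^p)$,
\[\dist(A,\Tc^p+\Kc)\le\norm{P}^2\beta(A),\qquad\beta(A)\le2^{\max(1,1/p)}\norm{P}\dist(A,\Tc^p+\Kc).\]
\item[(iii)] $\EssCom(\Tc^p)=\{T_f:f\in\VO_b\}+\Kc$.
\end{itemize}
\end{thmA}

The hypothesis is necessary for (i), because $I\in\Tc^p$. The summand $\Kc$ in (ii) is needed on $F^1_\alpha$ and $F^\infty_\alpha$ \cite{Fulsche2}. To our knowledge, (ii) is new for $p\le1$ and $p=\infty$ even on the standard Fock space, and the distance estimate is new even on $F^2_\alpha$, where it reads $\dist(A,\Tc^2)\le\beta(A)\le2\dist(A,\Tc^2)$.

The next theorem lists spaces to which Theorem A applies. In (b)--(e), $P$ is the usual Bergman projection of the measure in question.

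\begin{thmB}
The projection $P$ is band-dominated on the following spaces.
\begin{itemize}
\item[(a)] The Fock spaces $F^p_\varphi=\{u\text{ entire}:ue^{-\varphi}\in L^p(\C^n)\}$, $0<p\le\infty$, where $\varphi\in C^2$ and $dd^c\varphi\asymp dd^c|z|^2$.
\item[(b)] The Bergman spaces $L^p_a(\Omega)$, $1<p<\infty$, of smoothly bounded strongly pseudoconvex domains.
\item[(c)] The Bergman spaces $L^p_a(\Omega)$ of arbitrary bounded convex domains, for $p=2$ and for every $p$ in the interior of the interval of exponents for which $P$ is bounded.
\item[(d)] The standard weighted Bergman spaces of irreducible bounded symmetric domains, for every $\nu>-1$ and for $p$ as in (c).
\item[(e)] The Bergman space $L^2_a(\Omega)$ of a bounded planar domain with uniformly perfect complement.
\end{itemize}
\end{thmB}

The metric is Euclidean in (a), a multiple of the Bergman metric in (b)--(d), and a multiple of the quasihyperbolic metric in (e). For smoothly bounded convex domains of finite type, (c) covers all $1<p<\infty$ by \cite{McSt}. If the interval in (c) or (d) contains an endpoint $p\ne2$, we do not know what happens at that exponent.

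One would like to drop all hypotheses and have the density theorem on every domain. This is impossible already in dimension one. There we also show that the condition in (e) is necessary, apart from removable sets (Theorem \ref{thm:planar}).

\begin{thmC}
There are a bounded domain $\Omega\subset\C$ and $f_+,f_-\in\VO_b$ such that, on $L^2_a(\Omega)$, the commutator $[T_{f_+},T_{f_-}]$ is not compact and $\norm{T_{f_+}T_{f_-}-T_g}_e\ge\frac1{48}$ for all $g\in L^\infty(\Omega)$.
\end{thmC}

Section \ref{sec:prelim} contains the geometric preliminaries. Section \ref{sec:esscom} treats the essential commutants for $\Ac^p$, and Section \ref{sec:char} shows that $\Ac^p=\Tc^p$, which completes the proof of Theorem A. The spaces (a)--(d) are discussed in Section \ref{sec:spaces} and planar domains in Section \ref{sec:planar}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cells and mean values}\label{sec:cells}

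Let $\Bb$ be the unit ball of $\C^n$. By the Gram--Schmidt process there is, for each $z\in\Omega$, an affine map $\Phi_z(a)=z+L_za$ with $|L_z\xi|_z=|\xi|$, where $L_z$ is upper triangular with positive diagonal. Then $\Phi_z(r\Bb)=D(z,r)$, and on $\Bb$ the pull-back of $\lambda$ is uniformly comparable to Lebesgue measure. By \eqref{eq:slow},
\begin{equation}\label{eq:balls}
B(z,r/C_0)\subseteq D(z,r)\subseteq B(z,C_0r)\qquad(0<r\le1).
\end{equation}
Hence $d$ is complete. As it is a length metric, bounded sets are relatively compact.

Put $\rho:=1/(4C_0)$ and choose a maximal $\rho$-separated set $\{x_j:j\in\N\}$. Choose a Borel partition of $\Omega$ into \emph{cells} $Q_j$ with $B(x_j,\rho/2)\subseteq Q_j\subseteq B(x_j,\rho)\subseteq D(x_j,\frac14)$. The number
\[N(R):=\sup_j\#\{i:d(x_i,x_j)\le R\}\]
is finite for $R=3\rho$ by comparison of volumes, and then for every $R$ by subdividing paths. We abbreviate $\chi_j:=\chi_{Q_j}$, $\pi_r:=\chi_{B(x_1,r)}$ and $\pi_r^\perp:=I-\pi_r$.

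For $p<1$ we define $X^p$ by $\norm{u}^p:=\sum_j(\int_{Q_j}|u|w\dd\lambda)^p$. Thus, for every $p$, $X^p$ is the $\ell^p$-sum of the Banach spaces $\chi_jX^p$. If $u$ is holomorphic and $s>0$, the sub-mean value inequality for $uh_z$ gives $|u(z)w(z)|^s\le C_s\int_{D(z,1)}|uw|^s\dd\lambda$. It follows that $\norm{u}\asymp\norm{uw}_{L^p(\lambda)}$ for holomorphic $u$. We give $F^p$ the (quasi-)norm of $X^p$.

Let $w':=v^2/w$. The mean value formula for $uh_z$ on $D(z,1)$ can be written as
\begin{equation}\label{eq:mean}
u(z)=\scpr{u}{g_z}\quad(u\text{ holomorphic}),\qquad\text{where }|g_z|\le\frac{C\,\1_{D(z,1)}}{v(z)v}.
\end{equation}
The functionals $\ell_z(u):=w(z)\scpr{u}{g_z}$ are therefore uniformly bounded on $X^p$, and $\ell_z(u)=w(z)u(z)$ on $F^p$. Moreover, $K_z=Pg_z$, so $\norm{K_z}\le C/w'(z)$.

\subsection{Band-dominated operators}

Since $N(R)<\infty$, every operator $S$ of band-width $R$ satisfies
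\begin{equation}\label{eq:band}
\norm{S}\le C_R\sup_{i,j}\norm{\chi_iS\chi_j}.
\end{equation}
For $S\in\Lc(X^p)$ and $t>0$ let
\[\gamma_t(S):=\sup\{\norm{[M_f,S]}:f\colon\Omega\to[-1,1]\text{ is $t$-Lipschitz}\}.\]
The next two statements adapt standard facts (compare \cite{Hagger,HaSe}) to the full range of $p$.

\begin{lem}\label{lem:BDO}
Let $S\in\BDO^p$.
\begin{itemize}
\item[(a)] $\lim_{t\to0}\gamma_t(S)=0$, and $\lim_{r\to\infty}\norm{\pi_r^\perp[M_f,S]}=0$ for $f\in\VO_b$.
\item[(b)] $\lim_{r\to\infty}\norm{\pi_r^\perp S}\le\norm{S}_e$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume that $S$ is a band operator. Then both claims follow from \eqref{eq:band} and $\norm{\chi_i[M_f,S]\chi_j}\le C\norm{S}\sup_{Q_i\cup Q_j}|f-f(x_j)|$.

(b) Let $J$ be compact. If $p<\infty$, then $\norm{\pi_r^\perp J}\to0$ and the claim follows. If $p=\infty$, the limit in question is $\limsup_j\norm{\chi_jS}$. Bounded sequences with disjoint supports are weakly null in $X^\infty$, so $\norm{J\chi_{B(x_j,R)}}\to0$ as $j\to\infty$. Hence
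\[\limsup_j\norm{\chi_jS}\le\norm{S-J}+\sup_j\norm{\chi_jS(I-\chi_{B(x_j,R)})},\]
and the last term tends to $0$ as $R\to\infty$.
\end{proof}

\begin{prop}\label{prop:Ap}
Assume that $P\in\BDO^p$.
\begin{itemize}
\item[(a)] $\Ac^p$ is a closed algebra containing $PS|_{F^p}$ for all $S\in\BDO^p$. In particular, $\Tc^p\subseteq\Ac^p$.
\item[(b)] $\pi_rP$ and $P\pi_r$ are compact.
\item[(c)] $[M_f,AP]$ and $[T_f,A]$ are compact for $A\in\Ac^p$ and $f\in\VO_b$.
\item[(d)] $\Ac^p+\Kc$ is closed. If $1<p<\infty$, then $\Kc\subseteq\Ac^p$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is immediate from the definitions. The operator $\pi_rP$ is compact by Montel's theorem, and $P\pi_r$ is the norm limit of $\pi_sP\pi_r$ as $s\to\infty$. This is (b).

In (c), $\pi_r[M_f,AP]$ is compact by (b), because $AP=PAP$. So $[M_f,AP]$ is compact by Lemma \ref{lem:BDO}(a), and $[T_f,A]=P[M_f,AP]|_{F^p}$.

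For (d), let $A\in\Ac^p$. Then $P\pi_rA\in\Ac^p\cap\Kc$, and Lemma \ref{lem:BDO}(b) gives $\limsup_r\norm{A-P\pi_rA}\le\norm{P}^2\norm{A}_e$. Thus the natural map $\Ac^p/(\Ac^p\cap\Kc)\to\Lc(F^p)/\Kc$ is bounded below and has closed range. If $1<p<\infty$, every compact $J$ on $X^p$ is the limit of the band operators $\pi_rJ\pi_r$.
\end{proof}

\subsection{Approximation by band operators}

The following lemma is a form of Yu's property A, which is an assumption in \cite{HaSe,SpZh}. For slowly varying metrics it holds automatically, because the charts $\Phi_z$ lie in an amenable group. The proof uses the familiar device of random partitions defined by exponential clocks. The \emph{$R$-components} of $Y\subseteq\N$ are the components of the graph on $Y$ in which $i$ and $j$ are joined if $d(x_i,x_j)\le R$.

\begin{lem}\label{lem:random}
For $R,\epsilon>0$ there are a number $M$ and a random set $Y\subseteq\N$ such that $\Pr(j\in Y)\ge1-\epsilon$ for every $j$ and, almost surely, every $R$-component of $Y$ has at most $M$ elements.
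\end{lem}

\begin{proof}
Let $\Gb$ be the group of affine maps of $\C^n$ whose linear part is upper triangular with positive diagonal. It is solvable, hence amenable. Denote its left Haar measure by $|\cdot|$, and write $\Phi_j:=\Phi_{x_j}$ and $N_j:=\{i:d(x_i,x_j)\le R\}$. By \eqref{eq:slow}, the maps $\Phi_z^{-1}\Phi_\zeta$ with $\zeta\in D(z,1)$ lie in a fixed compact subset of $\Gb$. Subdividing paths, we see that the same is true of the maps $\Phi_j^{-1}\Phi_i$ with $i\in N_j$. Given $\theta>0$, F{\o}lner's condition therefore provides a compact set $\Gamma\subset\Gb$ with $|\Gamma|>0$ and
\[|\Phi_i\Gamma\,\triangle\,\Phi_j\Gamma|\le\theta|\Gamma|\qquad(i\in N_j).\]

For $s\in\Gb$ let $U_s:=\{j:s\in\Phi_j\Gamma\}$. Put $r:=\rho/(2C_0)$. The sets $s^{-1}\Phi_j(r\Bb)$, $j\in U_s$, are pairwise disjoint by \eqref{eq:balls}. Each of them is the image of $r\Bb$ under an element of $\Gamma^{-1}$. They thus lie in a fixed Euclidean ball and have Lebesgue measure bounded below. Hence $\#U_s\le M$ with $M$ independent of $s$.

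For each non-empty finite $U\subset\N$ with $c_U:=|\{s:U_s=U\}|>0$, let $\tau_U$ be an exponential random variable of rate $c_U$, these variables being independent. The sets $U$ that meet $N_j$ have total rate $|\bigcup_{i\in N_j}\Phi_i\Gamma|<\infty$. Almost surely, exactly one of them has the smallest $\tau_U$; call it $V_j$. Let $Y:=\{j:N_j\subseteq V_j\}$. Then
\[\Pr(j\in Y)=\frac{|\bigcap_{i\in N_j}\Phi_i\Gamma|}{|\bigcup_{i\in N_j}\Phi_i\Gamma|}\ge\frac{1-N(R)\theta}{1+N(R)\theta}\ge1-\epsilon\]
for small $\theta$. If $i,j\in Y$ and $i\in N_j$, then $V_j$ meets $N_i$ and $V_i$ meets $N_j$, so $V_i=V_j$. Each $R$-component is therefore contained in one set $V_j$.
\end{proof}

It is known that, under property A, an operator with $\gamma_t(S)\to0$ is band-dominated \cite{SpZh}. We need a linear estimate.

\begin{prop}\label{prop:approx}
Let $0<p<\infty$, $S\in\Lc(X^p)$ and $t,\epsilon>0$. There is a band operator $S'$ such that $\norm{S-S'}\le\gamma_t(S)+\epsilon$ and $\norm{\chi_iS'\chi_j}\le\norm{\chi_iS\chi_j}$ for all $i,j$.
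\end{prop}

\begin{proof}
Let $p\le1$. Then $\norm{T}=\sup_j\norm{T\chi_j}$ for every $T\in\Lc(X^p)$. Put $E_j:=\{z:d(z,Q_j)\le2/t\}$ and $S'u:=\sum_j\chi_{E_j}S\chi_ju$. For $f_j:=\max(-1,1-t\,d(\cdot,Q_j))$ we have $(S-S')\chi_j=-\frac12(I-\chi_{E_j})[M_{f_j},S]\chi_j$, which proves the claim.

Let $1<p<\infty$ and take $Y$ from Lemma \ref{lem:random} with $R=2/t+2\rho$. Let $W_1,W_2,\dots$ be the unions of the cells over the $R$-components of $Y$, and let $W:=\bigcup_kW_k$. The sets $W_k$ have uniformly bounded diameters and mutual distances at least $2/t$. For any signs $s_k=\pm1$ there is thus a $t$-Lipschitz $f\colon\Omega\to[-1,1]$ with $f=s_k$ on $W_k$, and
\[\chi_WM_f[M_f,S]\chi_W=\chi_WS\chi_W-\sum_{k,l}s_ks_l\,\chi_{W_k}S\chi_{W_l}.\]
Here and below, sums and expectations are understood weakly, tested on compactly supported functions. Averaging over the signs yields
\[\Bigl\|\chi_WS\chi_W-\sum_k\chi_{W_k}S\chi_{W_k}\Bigr\|\le\gamma_t(S).\]
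Now let $S':=\E\sum_k\chi_{W_k}S\chi_{W_k}$, the expectation being over $Y$. This is a band operator, and $\chi_iS'\chi_j$ is $\chi_iS\chi_j$ times a probability. We have $S-\chi_WS\chi_W=(I-\chi_W)S+\chi_WS(I-\chi_W)$ and $\E\norm{(I-\chi_W)u}^p\le\epsilon\norm{u}^p$ for all $u$. Hence $\norm{S-S'}\le\gamma_t(S)+2\epsilon^{1/p}\norm{S}$, and $\epsilon$ was arbitrary.
\end{proof}

As a consequence we get a version of Roe's result that ghost operators are compact \cite[Chapter 11]{Roe}.

\begin{cor}\label{cor:ghost}
Let $0<p\le\infty$ and $S\in\BDO^p$. Suppose that all $\pi_rS$ are compact and that $\norm{\chi_iS\chi_j}\to0$ whenever $i,j\to\infty$ with $d(x_i,x_j)$ bounded. Then $S$ is compact.
\end{cor}

\begin{proof}
It suffices to show that $\norm{\pi_r^\perp S}\to0$. For $p<\infty$, Lemma \ref{lem:BDO}(a) and Proposition \ref{prop:approx} approximate $S$ by band operators $S'$ with the same decay property, and $\norm{\pi_r^\perp S'}\to0$ by \eqref{eq:band}. For $p=\infty$, use that $\sup_j\norm{\chi_jS(I-\chi_{B(x_j,R)})}\to0$ as $R\to\infty$ to get $\norm{\chi_jS}\to0$.
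\end{proof}

\section{Essential commutants}\label{sec:esscom}

Throughout this section, $0<p\le\infty$ and $P\in\BDO^p$. For $p=\infty$ we will use Rosenthal's lemma \cite{Rosenthal}: if $(\mu_k)$ is a bounded sequence of non-negative finitely additive measures on the subsets of $\N$ and $\epsilon>0$, there is an infinite set $\Sigma\subseteq\N$ with $\mu_k(\Sigma\setminus\{k\})<\epsilon$ for all $k\in\Sigma$.

\begin{thm}\label{thm:distance}
For every $A\in\Lc(F^p)$,
\[\dist(A,\Ac^p+\Kc)\le\norm{P}^2\beta(A),\qquad\beta(A)\le2^{\max(1,1/p)}\norm{P}\dist(A,\Ac^p+\Kc).\]
In particular, $\EssCom(\{T_f:f\in\VO_b\})=\Ac^p+\Kc$.
\end{thm}

\begin{proof}
The second inequality follows from Proposition \ref{prop:Ap}(c). The last assertion follows from the two inequalities and Proposition \ref{prop:Ap}(d).

For the first inequality put $S:=AP$ and $\gamma:=\norm{P}\beta(A)$. For $f\in\VO_b$,
\[[M_f,S]=[T_f,A]P+[M_f,P]S+S[M_f,P],\]
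and $[M_f,P]$ is compact by Proposition \ref{prop:Ap}(c). Hence
\begin{equation}\label{eq:gamma}
\norm{[M_f,S]}_e\le\gamma\qquad(f\in\VO_b,\ -1\le f\le1).
\end{equation}
Let $\sigma>\gamma$. We will find a band operator $S'$ and a compact operator $J$ with $\norm{S-S'-J}\le\sigma$. Since $A=PS|_{F^p}$, this suffices.

\emph{The case $p<\infty$.} Fix $\sigma'\in(\gamma,\sigma)$. We claim that $\gamma_t(\pi_r^\perp S\pi_r^\perp)\le\sigma'$ for some $r,t>0$. If not, then for every $k$ and $r$ there are a $\frac1k$-Lipschitz function $f_k\colon\Omega\to[-1,1]$ and a bounded set $E_k\subseteq\Omega\setminus B(x_1,r)$ with $\norm{\chi_{E_k}[M_{f_k},S]\chi_{E_k}}>\sigma'$. Choose them recursively so that the $k$-neighbourhoods of the sets $E_k$ are pairwise disjoint and tend to infinity. Then
\[f:=\sum_kf_k\cdot\max\bigl(0,1-d(\cdot,E_k)/k\bigr)\]
belongs to $\VO_b$, takes values in $[-1,1]$ and equals $f_k$ on $E_k$. As $\norm{\chi_{E_k}J}\to0$ for every compact $J$, we get $\norm{[M_f,S]}_e\ge\sigma'$. This contradicts \eqref{eq:gamma} and proves the claim. Now $J:=S-\pi_r^\perp S\pi_r^\perp$ is compact by Proposition \ref{prop:Ap}(b), and Proposition \ref{prop:approx} provides $S'$.

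\emph{The case $p=\infty$.} Put $\psi_{z,k}:=\min(1,d(z,\cdot)/k)$ and $\omega_{z,k}:=\ell_zSM_{\psi_{z,k}}\in(X^\infty)^*$. The range of $S$ lies in $F^\infty$, so $z\mapsto\omega_{z,k}$ is norm continuous by Cauchy's estimates. We claim that, for some $k$, the set $\{\omega_{z,k}:z\in\Omega\}$ is covered by finitely many closed balls of radius $\sigma$.

Suppose not. Bounded sets of points $z$ give relatively compact sets of functionals. We can therefore choose $z_k$ recursively so that the balls $E_k:=B(z_k,k)$ are pairwise disjoint and tend to infinity, and $\norm{\omega_{z_k,k}-\omega_{z_l,l}}>\sigma$ for $k\ne l$. Let $0<2\epsilon<\sigma-\gamma$. Apply Rosenthal's lemma to the finitely additive measures
\[\mu_k(\Sigma):=\norm{\ell_{z_k}S\chi_{\bigcup_{l\in\Sigma}E_l}}.\]
For the resulting set $\Sigma$ let $f:=\min_{k\in\Sigma}\psi_{z_k,k}\in\VO_b$ and $T:=[S,M_f]$. For $k\in\Sigma$ we have $f(z_k)=0$, so $w(z_k)(Tu)(z_k)=\ell_{z_k}SM_fu$. Also $f=\psi_{z_k,k}$ outside $\bigcup_{l\in\Sigma\setminus\{k\}}E_l$, so $\norm{\ell_{z_k}SM_f-\omega_{z_k,k}}<\epsilon$.

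Extend $u\mapsto w(z_k)u(z_k)$ from the continuous functions in $X^\infty$ to a functional $\delta_k$ of norm one. By the above, the functionals $\delta_kT$, $k\in\Sigma$, have mutual distances larger than $\sigma-2\epsilon$. For compact $J$, the sequence $(\delta_kJ)_{k\in\Sigma}$ has a convergent subsequence. Hence $2\norm{T}_e\ge\sigma-2\epsilon>\gamma$, which contradicts \eqref{eq:gamma} for the function $2f-1$.

With $k$ as in the claim, there are functionals $\omega_1,\dots,\omega_N$ and a Borel partition $\Omega_1,\dots,\Omega_N$ of $\Omega$ such that $\norm{\omega_{z,k}-\omega_i}\le\sigma$ for $z\in\Omega_i$. Define
\[(S'u)(z):=\bigl(SM_{1-\psi_{z,k}}u\bigr)(z),\qquad Ju:=\frac1w\sum_i\omega_i(u)\1_{\Omega_i}.\]
Then $S'$ has band-width $k$, $J$ has finite rank and $\norm{S-S'-J}\le\sigma$.
\end{proof}

The constant $2$ cannot be improved on $F^2_\alpha$. Indeed, let $(Uu)(z):=u(-z)$ and $f(z):=\operatorname{Re}z_1/(1+|z|)$. Then $[T_f,U]=2T_fU$ has essential norm $2$, while $\norm{U}=1$.

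\begin{thm}\label{thm:esscom}
$\EssCom(\Ac^p)=\{T_f:f\in\VO_b\}+\Kc$.
\end{thm}

\begin{proof}
One inclusion is Proposition \ref{prop:Ap}(c). Let $A\in\EssCom(\Ac^p)$. By Theorem \ref{thm:distance} we may assume that $A\in\Ac^p$. Let $\kappa(z)$ be the norm of $\ell_z$ on $F^p$. If $\kappa(z)>0$, choose $u_z\in F^p$ with $\ell_z(u_z)=1$ and $\norm{u_z}\le2/\kappa(z)$, and put $c(z):=\ell_z(Au_z)$. Then $|c|\le2\norm{A}$.

\emph{Step 1.} Suppose that $z_k\to\infty$, $\inf_k\kappa(z_k)>0$ and $\sup_kd(z_k,\zeta_k)<\infty$. We show that
\begin{equation}\label{eq:scalar}
\norm{\ell_{\zeta_k}A-c(z_k)\ell_{\zeta_k}}_{(F^p)^*}\to0.
\end{equation}
Since $P$ and $AP$ are band-dominated,
\[\epsilon(R):=\max_{T\in\{I,A\}}\sup_z\norm{\ell_zTP(I-\chi_{B(z,R)})}\to0\qquad(R\to\infty).\]
Fix $R$. Every subsequence has a further subsequence along which the balls $B(z_k,R)$ are disjoint and the points $\zeta_k$ are $1$-separated. Along such a subsequence define
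\[Su:=\sum_k\ell_{\zeta_k}(u)\,\chi_{B(z_k,R)}u_{z_k},\qquad A':=PS|_{F^p}.\]
Then $S$ is a band operator whose norm is bounded independently of $R$, and $A'\in\Ac^p$. For $T\in\{I,A\}$ and $u$ in the unit ball of $F^p$,
\[\ell_{z_k}(TA'u)=\ell_{z_k}(TP\chi_{B(z_k,R)}Su)+O(\epsilon(R))=\ell_{\zeta_k}(u)\,\ell_{z_k}(Tu_{z_k})+O(\epsilon(R)).\]
Therefore $\ell_{z_k}[A,A']=c(z_k)\ell_{\zeta_k}-\ell_{\zeta_k}A+O(\epsilon(R))$. The operator $[A,A']$ is compact and lies in $\Ac^p$, so the left-hand side tends to $0$ by Lemma \ref{lem:BDO}(b). As $R$ is arbitrary, \eqref{eq:scalar} follows.

\emph{Step 2.} Apply \eqref{eq:scalar} to pairs $(z,\zeta)$ and $(\zeta,\zeta)$. We obtain radii $r_k$ with $r_{k+1}\ge r_k+k+1$ such that
\[|c(z)-c(\zeta)|\le\tfrac1k\quad\text{and}\quad\norm{\ell_zA-c(z)\ell_z}_{(F^p)^*}\le\tfrac1k\]
whenever $z,\zeta\notin B(x_1,r_k)$, $d(z,\zeta)\le k$ and $\kappa(z),\kappa(\zeta)\ge\frac1{k+1}$. Let $Z$ be the set of all $z$ with $r_k\le d(x_1,z)<r_{k+1}$ and $\kappa(z)\ge\frac1k$ for some $k$. Then $\kappa(z)\to0$ as $z\to\infty$ outside $Z$. Moreover, $c(z)-c(\zeta)\to0$ if $z,\zeta\to\infty$ in $Z$ at bounded distance from each other.

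There is an $f\in\VO_b$ with $f-c\to0$ at infinity on $Z$. To see this, we may assume that $c$ is real and $|c|\le M$. Choose a $1$-Lipschitz function $L\colon\Omega\to[1,\infty)$ that tends to infinity so slowly that $\sup\{|c(z)-c(\zeta)|:\zeta\in Z,\ d(z,\zeta)\le2ML(z)\}\to0$ as $z\to\infty$ in $Z$. Put
\[f(z):=\min\Bigl(M,\ \inf_{\zeta\in Z}\bigl(c(\zeta)+d(z,\zeta)/L(z)\bigr)\Bigr).\]
Only points with $d(z,\zeta)\le2ML(z)$ contribute. This gives $f-c\to0$ on $Z$ and $f(z')-f(z)\le(1+2M)d(z,z')/L(z')$, so $f\in\VO_b$.

It follows that $\norm{\ell_zA-f(z)\ell_z}_{(F^p)^*}\to0$ as $z\to\infty$ in $\Omega$. Hence $S_0:=AP-M_fP\in\BDO^p$ satisfies $\norm{\chi_jS_0}\to0$. By Corollary \ref{cor:ghost}, $S_0$ is compact, and so is $A-T_f=PS_0|_{F^p}$.
\end{proof}

\begin{cor}
The essential bicommutant of $\Ac^p$ is $\Ac^p+\Kc$.
\end{cor}

\section{Characterizations of the Toeplitz algebra}\label{sec:char}

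Call a function $G(z,\zeta)$ \emph{sesqui-holomorphic} if it is holomorphic in $(z,\overline\zeta)$. For such a function on $\Omega\times\Omega$ and $f\in C_c(\Omega)$ write
\[G^\sharp(z,\zeta):=|G(z,\zeta)|\,w(z)w'(\zeta),\qquad\Lambda_f(G):=\int_\Omega f(z)G(z,z)v(z)^2\dd\lambda(z).\]
Fix $0<\delta\le\rho/2$. Let $\mathscr S_x$ be the set of complex $1$-Lipschitz functions that vanish outside $B(x,\delta)$. The following estimate replaces the group action. The point is that $M$ does not depend on $x$.

\begin{lem}\label{lem:smallness}
For $R,\epsilon>0$ there is an $M$ such that, for all $x\in\Omega$ and all sesqui-holomorphic $G$,
\[\sup_{B(x,R)^2}G^\sharp\le\epsilon\iint_{B(x,R+1)^2}G^\sharp\dd\lambda\dd\lambda+M\sup_{f\in\mathscr S_x}|\Lambda_f(G)|.\]
\end{lem}

\begin{proof}
Otherwise there are points $y_k$ and functions $G_k$ with
\[\sup_{B(y_k,R)^2}G_k^\sharp=1,\qquad\iint_{B(y_k,R+1)^2}G_k^\sharp\le\frac1\epsilon,\qquad\sup_{f\in\mathscr S_{y_k}}|\Lambda_f(G_k)|\le\frac1k.\]
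For $z,\zeta\in B(y_k,R)$ define a sesqui-holomorphic function on $O:=(C_0^{-1}\Bb)^2$ by
\[G_k^{z,\zeta}(a,b):=\frac{m(z)}{m(\zeta)}\,G_k(\Phi_za,\Phi_\zeta b)\,h_z(\Phi_za)\,\overline{h_\zeta(\Phi_\zeta b)}.\]
By \eqref{eq:weights}, $|G_k^{z,\zeta}(a,b)|\asymp G_k^\sharp(\Phi_za,\Phi_\zeta b)$. By \eqref{eq:balls}, these functions are bounded in $L^1(O)$, so they form a normal family. Call a sequence $(z_k,\zeta_k)\in B(y_k,R)^2$ \emph{null} if $G_k^{z_k,\zeta_k}\to0$ locally uniformly on $O$.

The sequence $(y_k,y_k)$ is null. Indeed, let $H$ be the limit of a subsequence of $G_k^{y_k,y_k}$. By \eqref{eq:weights} there are positive functions $\omega_k\asymp1$ such that
\[\Lambda_{\psi\circ\Phi_{y_k}^{-1}}(G_k)=\int\psi(a)\,G_k^{y_k,y_k}(a,a)\,\omega_k(a)\dd a\qquad\bigl(\psi\in C_c^\infty(\delta C_0^{-1}\Bb)\bigr).\]
We may assume that $\omega_k$ converges weak-$*$ in $L^\infty$ to some $\omega\asymp1$. A fixed positive multiple of $\psi\circ\Phi_{y_k}^{-1}$ lies in $\mathscr S_{y_k}$ for all $k$. Hence $\int\psi(a)H(a,a)\omega(a)\dd a=0$ for all such $\psi$. So $H(a,a)=0$ near $0$, and $H=0$ by polarization.

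Let $\sigma:=1/(4C_0^2)$. Suppose that $(z_k,\zeta_k)$ is null and that $(z_k',\zeta_k')\in B(y_k,R)^2$ satisfies $d(z_k,z_k')<\sigma$ and $d(\zeta_k,\zeta_k')<\sigma$. By \eqref{eq:balls},
\[D(z_k',\sigma/C_0)\subseteq B(z_k,2\sigma)\subseteq D(z_k,1/(2C_0)),\]
and likewise for $\zeta_k'$. Thus $G_k^{z_k',\zeta_k'}\to0$ on a fixed neighbourhood of $(0,0)$. By Vitali's theorem, $(z_k',\zeta_k')$ is null.

Every point of $B(y_k,R)$ can be reached from $y_k$ within this ball in $\lceil R/\sigma\rceil$ steps of length less than $\sigma$. So every sequence is null, which contradicts $\sup_{B(y_k,R)^2}G_k^\sharp=1$.
\end{proof}

The next proposition does not require $P$ to be band-dominated.

\begin{prop}\label{prop:density}
Let $0<p\le\infty$ and let $S$ be a band operator on $X^p$. Then $PS|_{F^p}$ is a norm limit of operators $T_f$, where $f$ is bounded, Lipschitz and vanishes outside $\bigcup_jB(x_j,\delta)$.
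\end{prop}

\begin{proof}
Choose $R\ge C_0$ such that all functions $S\chi_ju$ vanish outside $B(x_j,R)$, and put $U_j:=B(x_j,R+1)$. The constants $C$ below may depend on $S$ and $R$, but not on $j$ or $\epsilon$.

Fix $j$ and write $\Phi:=\Phi_{x_j}$ and $h:=h_{x_j}$. Let $K_0$ be the Bergman kernel of $\frac12\Bb$. For $b\in\frac12\Bb$ define
\[e_b(z):=K_0(\Phi^{-1}z,b)\,\frac{h(\Phi b)}{h(z)}\quad(z\in Q_j),\qquad e_b(z):=0\quad(z\notin Q_j).\]
Since $\Phi^{-1}Q_j\subseteq\frac14\Bb$, we have $\norm{e_b}\le Cw(\Phi b)$, and $b\mapsto e_b$ is continuous. For holomorphic $u$, the reproducing formula for $(uh)\circ\Phi$ gives $\chi_ju=\int_{\frac12\Bb}u(\Phi b)e_b\dd b$ in the Banach space $\chi_jX^p$.

Let $V$ be the span of the functions $(u\otimes\overline\eta)(z,\zeta):=u(z)\overline{\eta(\zeta)}$ with $u,\eta$ holomorphic on $\Omega$. Define a linear functional on $V$ by
\[\Lambda(G):=\int_{\frac12\Bb}\int_\Omega(Se_b)(\zeta)\,G(\Phi b,\zeta)\,v(\zeta)^2\dd\lambda(\zeta)\dd b.\]
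Then $\Lambda(u\otimes\overline\eta)=\scpr{S\chi_ju}{\eta}$. As $\int|Se_b|w\dd\lambda\le Cw(\Phi b)$, we also have $|\Lambda(G)|\le C\sup_{B(x_j,R)^2}G^\sharp$. Given $\epsilon>0$, Lemma \ref{lem:smallness} yields an $M$ independent of $j$ with
\[|\Lambda(G)|\le\epsilon\iint_{U_j^2}G^\sharp+M\sup_{f\in\mathscr S_{x_j}}|\Lambda_f(G)|\qquad(G\in V).\]
By the Hahn--Banach theorem, $\Lambda=\Lambda'+\Lambda''$, where $\Lambda'$ is dominated by the first seminorm on the right and $\Lambda''$ by the second. The set $\{\Lambda_f:f\in M\mathscr S_{x_j}\}$ is absolutely convex. By the Arzel\`a--Ascoli theorem it is compact for pointwise convergence on $V$. The bipolar theorem thus gives $\Lambda''=\Lambda_{f_j}$ with $f_j\in M\mathscr S_{x_j}$. Consequently,
\[|\scpr{S\chi_ju-f_ju}{\eta}|\le\epsilon\int_{U_j}|u|w\dd\lambda\int_{U_j}|\eta|w'\dd\lambda\qquad(u,\eta\text{ holomorphic}).\]

Now fix $u\in F^p$. By the Hahn--Banach theorem in $L^1(U_j,w'\dd\lambda)$, there is a function $r_j$ with
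\[|r_j|w\le\epsilon\,\1_{U_j}\int_{U_j}|u|w\dd\lambda\]
and $\scpr{S\chi_ju-f_ju}{\eta}=\scpr{r_j}{\eta}$ for all holomorphic $\eta$. Taking $\eta=K_z$, we get $P(S\chi_ju-f_ju)=Pr_j$.

The balls $B(x_j,\delta)$ are disjoint, so $f:=\sum_jf_j$ is bounded and Lipschitz. It does not depend on $u$. Each $U_j$ meets boundedly many cells and each cell meets boundedly many $U_j$, so $\norm{\sum_jr_j}\le C\epsilon\norm{u}$. We sum over $j$, using norm convergence if $p<\infty$ and dominated convergence in \eqref{eq:P} if $p=\infty$. This gives
\[\norm{PSu-T_fu}=\Bigl\|P\sum_jr_j\Bigr\|\le C\epsilon\norm{u}.\qedhere\]
\end{proof}

We now collect the characterizations. Together with Theorems \ref{thm:distance} and \ref{thm:esscom}, the following result proves Theorem A.

\begin{thm}\label{thm:main}
Let $0<p\le\infty$, $P\in\BDO^p$ and $A\in\Lc(F^p)$. The following are equivalent:
\begin{itemize}
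\item[(a)] $A$ is a norm limit of Toeplitz operators whose symbols are bounded, Lipschitz and vanish outside $\bigcup_jB(x_j,\delta)$.
\item[(b)] $A$ is a norm limit of Toeplitz operators with bounded symbols.
\item[(c)] $A\in\Tc^p$.
\item[(d)] $A\in\Ac^p$.
\end{itemize}
If $1<p<\infty$, they are also equivalent to:
\begin{itemize}
\item[(e)] $A$ commutes modulo $\Kc$ with $T_f$ for every $f\in\VO_b$.
\end{itemize}
\end{thm}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are trivial, and (c) $\Rightarrow$ (d) is Proposition \ref{prop:Ap}(a). If $A\in\Ac^p$, then $A=P(AP)|_{F^p}$ is a limit of operators $PS|_{F^p}$ with band operators $S$. So Proposition \ref{prop:density} gives (a). Finally, (d) $\Leftrightarrow$ (e) follows from Theorem \ref{thm:distance} and Proposition \ref{prop:Ap}(d).
\end{proof}

Let $1\le p<\infty$, $A\in\Lc(F^p)$ and $K_A(z,\zeta):=(AK_\zeta)(z)$. The map $\zeta\mapsto K_\zeta\in F^p$ is locally bounded and pointwise antiholomorphic, hence antiholomorphic. So $K_A$ is sesqui-holomorphic, and $K_A^\sharp\le C\norm{A}$ by Section \ref{sec:cells}. For compactly supported $u$, we can apply $A$ to the Bochner integral $Pu=\int K_\zeta u(\zeta)v(\zeta)^2\dd\lambda(\zeta)$. Thus $AP$ is the integral operator with kernel $K_A$, and
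\begin{equation}\label{eq:kernel}
w(z)|(APu)(z)|\le\int_\Omega K_A^\sharp(z,\zeta)\,|u(\zeta)|w(\zeta)\dd\lambda(\zeta).
\end{equation}
This yields the compactness criterion of \cite{BaIs,Suarez,WaXi} in our setting, in particular on all bounded convex domains.

\begin{cor}
Let $1<p<\infty$ and $P\in\BDO^p$. An operator $A\in\Lc(F^p)$ is compact if and only if $A\in\Tc^p$ and $v(z)^2K_A(z,z)\to0$ as $z\to\infty$. In particular, $A\in\Tc^p$ is compact if its Berezin transform $K_A(z,z)/K(z,z)$ vanishes at infinity.
\end{cor}

\begin{proof}
If $A$ is compact, then $A\in\Tc^p$ and $v(z)^2|K_A(z,z)|=|\ell_z(Aw'(z)K_z)|\le C\norm{\ell_zA}\to0$. Conversely, assume the two conditions. Since $K_A^\sharp$ is bounded, Lemma \ref{lem:smallness} shows that $\sup_{B(x,R)^2}K_A^\sharp\to0$ as $x\to\infty$, for every $R$. By \eqref{eq:kernel} and Corollary \ref{cor:ghost}, $AP$ is compact. The last statement holds because $v(z)^2K(z,z)=K_I^\sharp(z,z)$ is bounded.
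\end{proof}

\section{Fock and Bergman spaces}\label{sec:spaces}

In this section we prove parts (a)--(d) of Theorem B.

\subsection{Fock spaces}

Take the Euclidean metric and $v=w=e^{-\varphi}$. We use the following known facts, for which we refer to \cite{SchVa}. On each unit ball, $\varphi$ differs from a pluriharmonic function by a uniformly bounded function, which gives \eqref{eq:weights}. For some $\theta>0$,
\begin{equation}\label{eq:Fock}
|K(z,\zeta)|e^{-\varphi(z)-\varphi(\zeta)}\le Ce^{-\theta|z-\zeta|},\qquad K(z,z)\asymp e^{2\varphi(z)}.
\end{equation}
Moreover, \eqref{eq:P} reproduces the functions in $F^\infty_\varphi$, and this space contains every $F^p_\varphi$.

By \eqref{eq:Fock}, $\norm{\chi_iP\chi_j}\le Ce^{-\theta|x_i-x_j|}$. Every positive power of this matrix has row and column sums whose tails tend to $0$ uniformly. Hence $P$ is a bounded projection onto $F^p_\varphi$ and the norm limit of its band truncations, for all $0<p\le\infty$. This proves (a).

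The remaining part of the main theorem of \cite{Hagger} concerns localized operators \cite{IsMiWi,XiZhe}. Let $k_z:=K_z/K(z,z)^{1/2}$, so that $|\scpr{Ak_\zeta}{k_z}|\asymp K_A^\sharp(z,\zeta)$. An operator $A$ is \emph{sufficiently localized} if this quantity is $O((1+|z-\zeta|)^{-s})$ for some $s>2n$. It is \emph{weakly localized} if
\[\lim_{R\to\infty}\sup_z\int_{|\zeta-z|>R}\bigl(K_A^\sharp(z,\zeta)+K_A^\sharp(\zeta,z)\bigr)\dd\zeta=0.\]

\begin{cor}
On $F^p_\varphi$, $1\le p<\infty$, the closure of the sufficiently localized operators and the closure of the weakly localized operators are both equal to $\Tc^p$.
\end{cor}

\begin{proof}
Toeplitz operators with bounded symbols are sufficiently localized by \eqref{eq:Fock}, and sufficiently localized operators are weakly localized. Weakly localized operators lie in $\Ac^p$ by \eqref{eq:kernel} and Schur's test. Now apply Theorem \ref{thm:main}.
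\end{proof}

\subsection{Bergman spaces}\label{sec:Bergman}

Let $\mu$ be a finite measure on $\Omega$ whose positive continuous density is comparable to a constant on each $D(z,1)$, uniformly in $z$. The density of $\lambda$ has the same property. So $v:=(\mathrm d\mu/\mathrm d\lambda)^{1/2}$ and $w:=(\mathrm d\mu/\mathrm d\lambda)^{1/p}$ satisfy \eqref{eq:weights} with constant $h_z$. Then $X^p=L^p(\mu)$ for $p\ge1$, and $P$ is the Bergman projection of $\mu$.

In (b)--(d), the bounded holomorphic functions are dense in $F^p$ for $1<p<\infty$. This follows by dilation in (c) and (d), and from \cite{Kerzman} in (b). Hence $P$ is a projection onto $F^p$ whenever it is bounded on $L^p(\mu)$.

It is enough to prove that $P\in\BDO^2$. Indeed, suppose that $P$ is bounded on $L^{p_1}(\mu)$ and that $p$ lies strictly between $2$ and $p_1$. The Riesz--Thorin theorem gives
\[\norm{[M_f,P]}_{L^p\to L^p}\le\norm{[M_f,P]}_{L^2\to L^2}^{1-\theta}\bigl(2\norm{P}_{L^{p_1}\to L^{p_1}}\bigr)^\theta\qquad(|f|\le1)\]
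for some $\theta\in(0,1)$. Lemma \ref{lem:BDO}(a) and Proposition \ref{prop:approx} then show that $P\in\BDO^p$. In case (b), $P$ is bounded for all $1<p<\infty$ by \cite{PhSt}.

For $p=2$ and real $f$ we have $[M_f,P]=H-H^*$ with $H=(I-P)M_fP$. By Proposition \ref{prop:approx}, $P\in\BDO^2$ therefore follows from the estimate
\begin{equation}\label{eq:Hankel}
\norm{(I-P)(fu)}\le Ct\norm{u}\qquad(u\in F^2,\ f\text{ bounded and $t$-Lipschitz}).
\end{equation}

\begin{proof}[Proof of Theorem B, (b) and (c)]
These domains have bounded intrinsic geometry in the sense of Zimmer. By \cite[Theorems 1.2 and 1.8]{Zimmer}, their Bergman metric is comparable to the Kobayashi metric. It is also comparable to the Levi form of a $C^2$ function whose gradient is bounded in the Bergman metric.

We first check slow variation. Let $\Omega$ be convex, and let $\Omega_z$ be the largest balanced set with $z+\Omega_z\subseteq\Omega$. This set is convex, and its Minkowski functional $q_z$ is comparable to the Kobayashi metric \cite{Graham2}. If $q_z(\zeta-z)<\frac14$, then $\zeta+\frac34\Omega_z\subseteq\Omega$, so $q_\zeta\le\frac43q_z$. Then $q_\zeta(z-\zeta)<\frac13$, and in the same way $q_z\le\frac32q_\zeta$.

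Let $\Omega$ be strongly pseudoconvex with smooth defining function $r$. By \cite{Graham1}, the Kobayashi metric is comparable to
\[q_z(\xi):=\frac{|\xi|}{|r(z)|^{1/2}}+\frac{|\partial r(z)\xi|}{|r(z)|}.\]
If $q_z(\zeta-z)<c<1$, Taylor's formula gives $|r(\zeta)-r(z)|\le Cc|r(z)|$ and $|\partial r(\zeta)\xi-\partial r(z)\xi|\le C|r(z)|^{1/2}|\xi|$. For small $c$, it follows that $\zeta\in\Omega$ and $q_\zeta\asymp q_z$. In both cases, a large multiple of the Bergman metric satisfies \eqref{eq:slow}.

Because of the potential with bounded gradient, the Donnelly--Fefferman estimate \cite{BeCh,DoFe} applies. It states that $\norm{(I-P)g}^2\le C\int_\Omega|\overline\partial g|^2\dd z$ for $g\in L^2(\Omega)$, where the length of $\overline\partial g$ is measured in the Bergman metric. For $g=fu$ we have $|\overline\partial g|\le Ct|u|$, and \eqref{eq:Hankel} follows.
\end{proof}

\begin{proof}[Proof of Theorem B, (d)]
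In its Harish-Chandra realization $\Omega$ is convex, so a multiple of the Bergman metric satisfies \eqref{eq:slow}. Let $\Delta$ be the Jordan triple determinant and $g$ the genus; see \cite{FaKo}. Up to constant factors,
\[\mathrm d\mu=\Delta(z,z)^\nu\dd z,\qquad\mathrm d\lambda=\Delta(z,z)^{-g}\dd z,\qquad K(z,\zeta)=\Delta(z,\zeta)^{-\nu-g}.\]
The density of $\mu$ is a power of that of $\lambda$, so it is of the required kind. Let $\phi_z$ be the involution exchanging $0$ and $z$. Then $|K(z,\zeta)|v(z)v(\zeta)$ is a constant multiple of $\Theta(\phi_z(\zeta))$, where $\Theta(z):=\Delta(z,z)^{(\nu+g)/2}$. We have $\Theta\in L^s(\lambda)$ if $s(\nu+g)/2-g>-1$. Since $\nu>-1$, this holds for some $s\in(1,2)$.

The part of $P$ coming from $d(z,\zeta)\ge R$ is thus dominated, on $L^2(\lambda)$, by convolution with $\Theta\1_{\Omega\setminus B(0,R)}$ on the semisimple group $\operatorname{Aut}_0(\Omega)$. The Kunze--Stein inequality \cite{Cowling} says that convolution with $\psi$ has norm at most $C_s\norm{\psi}_{L^s}$ on $L^2$ for $1\le s<2$. So this part tends to $0$ in norm as $R\to\infty$, and $P\in\BDO^2$.
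\end{proof}

\section{Planar domains}\label{sec:planar}

Let $\Omega\subset\C$ be a bounded domain and $\varrho(z)$ the Euclidean distance from $z$ to $\partial\Omega$. The metric $|\xi|_z:=2|\xi|/\varrho(z)$ is slowly varying. We work on $L^2_a(\Omega)$ with the weights of Section \ref{sec:Bergman}. By Weyl's lemma,
\begin{equation}\label{eq:Weyl}
L^2_a(\Omega)^\perp=\overline{\{\partial\phi:\phi\in C_c^\infty(\Omega)\}}\supseteq\{\partial\phi:\phi\in W_0^{1,2}(\Omega)\},
\end{equation}
where $\partial=\partial/\partial z$.

The complement of $\Omega$ is \emph{uniformly perfect} if there is an upper bound for the moduli $L$ of all annuli $\{r\le|z-a|\le re^L\}\subset\Omega$ that surround a point of $\C\setminus\Omega$. Relatively closed polar sets are removable for $L^2_a$. The first assumption in the next theorem can therefore be arranged by enlarging $\Omega$, without changing the space.

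\begin{thm}\label{thm:planar}
Assume that $U\setminus\Omega$ is non-polar for every neighbourhood $U$ of every point of $\partial\Omega$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Tc^2=\Ac^2$.
\item[(b)] $P$ is band-dominated.
\item[(c)] The complement of $\Omega$ is uniformly perfect.
\end{itemize}
The implication (c) $\Rightarrow$ (b) holds without the first assumption.
\end{thm}

\begin{proof}
We already know that (a) $\Leftrightarrow$ (b). If (c) holds, then $\Omega$ satisfies Hardy's inequality $\norm{\phi/\varrho}\le C\norm{\nabla\phi}=2C\norm{\partial\phi}$ for $\phi\in C_c^\infty(\Omega)$, by \cite{Ancona,Pommerenke}. For $f$ and $u$ as in \eqref{eq:Hankel}, integration by parts gives
\[|\scpr{fu}{\partial\phi}|=\Bigl|\int_\Omega u\,(\overline\partial f)\,\overline\phi\dd z\Bigr|\le Ct\norm{u}\norm{\partial\phi}.\]
By \eqref{eq:Weyl}, this is \eqref{eq:Hankel}. So (b) holds.

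Suppose that (c) fails, and take an annulus as above with $L$ large. Let $\phi$ be $1$ on the inner disc, $1-L^{-1}\log(|z-a|/r)$ on the annulus and $0$ outside. Let $U$ minimize the Dirichlet integral over $\phi+W_0^{1,2}(\Omega)$. Then $U$ is harmonic, $0\le U\le1$ and $\norm{\nabla U}^2\le2\pi/L$. Moreover, $\nabla U\ne0$, because the part of $\C\setminus\Omega$ in the inner disc has positive capacity. The sub-mean value inequality gives $|\nabla U|^2\le2/(L\varrho^2)$. Hence $f:=2U-1$ is $(2/L)^{1/2}$-Lipschitz with values in $[-1,1]$.

If $\Theta$ is a real polynomial with $\Theta(0)=\Theta(1)=0$, then $\Theta(U)\in W_0^{1,2}(\Omega)$. This is seen by approximating $U-\phi$ with test functions. Put $u:=\partial U\in L^2_a(\Omega)$. Then $fu=\partial(U^2-U)$, so $P(fu)=0$ by \eqref{eq:Weyl}. Next take $\Theta'(x)=(2x-1)^2-\frac13$. Since $\nabla U$ is orthogonal to $\nabla\Theta(U)$, we get $\norm{fu}^2=\frac13\norm{u}^2$. Thus $\norm{[M_f,P]}\ge1/\sqrt3$. As $L$ can be arbitrarily large, Lemma \ref{lem:BDO}(a) shows that (b) fails.
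\end{proof}

This also proves Theorem B(e). In the final example, three long annuli meet in a small region. The relevant holomorphic functions are nearly real multiples of each other on each annulus, which forces an asymptotic symmetry on Toeplitz operators. Their products do not have this symmetry.

\begin{proof}[Proof of Theorem C]
For $k\in\N$ put
\[a_k:=1-2^{-k},\quad r_k:=2^{-k-2},\quad L_k:=k^2,\quad s_k:=r_ke^{-L_k},\quad b_k^\pm:=a_k\pm s_k/2.\]
Let $\Omega$ be the unit disc with the closed discs $\{|z-b_k^\pm|\le s_ke^{-L_k}/4\}$ removed. From now on we omit the index $k$, and all limits refer to $k\to\infty$. The annuli
\[R_0:=\{s<|z-a|<r\},\qquad R_\pm:=\{se^{-L}/4<|z-b^\pm|<s/4\}\]
lie in $\Omega$ and are pairwise disjoint, also for different $k$. With $c:=(2\pi L)^{-1/2}$, the functions
\[e_0:=-\frac{c\,\1_{R_0}}{z-a},\qquad e_\pm:=\frac{c\,\1_{R_\pm}}{z-b^\pm}\]
are orthonormal in $L^2(\Omega)$. The functions $u_\pm:=c/(z-b^\pm)\in L^2_a(\Omega)$ satisfy
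\begin{equation}\label{eq:u}
u_\pm=e_\pm-e_0+o(1)\qquad\text{in }L^2(\Omega).
\end{equation}
Indeed, the square of the error has integral $0$ over $R_\pm$, and $O(c^2)$ over the rest of $\Omega\cap\{|z-a|\le s\}$. Over $R_0$ the error is at most $cs/|z-a|^2$, which again contributes $O(c^2)$. The region $|z-a|\ge r$ contributes $O(c^2\log(1/r))=O(1/k)$. In particular, $\norm{u_\pm}^2\to2$ and $u_\pm\to0$ weakly.

Define $\phi:=\log(r/|z-a|)$ on $R_0$ and $\phi:=L+\log(4|z-b^\pm|/s)$ on $R_\pm$. Put $\phi:=L$ on the rest of $\Omega\cap\{|z-a|\le s\}$ and $\phi:=0$ elsewhere. Then $\phi\in W_0^{1,2}(\Omega)$ and $2c\,\partial\phi=e_0+e_++e_-$. So $P(e_0+e_++e_-)=0$ by \eqref{eq:Weyl}. Since
\[3e_-=(e_0+e_++e_-)+2(e_--e_0)-(e_+-e_0),\]
\eqref{eq:u} gives $3Pe_-=2u_--u_++o(1)$. Hence $\scpr{Pe_-}{e_+}\to-\frac13$.

Let $f_\pm:=\sin^2(\pi\phi/L)$ on each annulus $R_\pm$, and $f_\pm:=0$ elsewhere. These functions are continuous. On each annulus, $\nabla f_\pm$ is bounded and $\varrho|\nabla f_\pm|\le\pi/L$. So $\varrho|\nabla f_\pm|\to0$ at $\partial\Omega$, and $f_\pm\in\VO_b$. The function $(f_\pm-\frac12)e_\pm$ is a multiple of $\partial(\1_{R_\pm}\sin(2\pi\phi/L))$, so it is annihilated by $P$. With \eqref{eq:u} we obtain
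\[T_{f_\pm}u_\pm=\tfrac12Pe_\pm+o(1),\qquad T_{f_\pm}u_\mp=o(1).\]
The operators $T_{f_\pm}$ are self-adjoint. Thus $A:=T_{f_+}T_{f_-}$ satisfies
\[\scpr{Au_-}{u_+}\to-\tfrac1{12},\qquad\scpr{Au_+}{u_-}\to0,\qquad\scpr{A^*u_-}{u_+}\to0.\]
So $[T_{f_+},T_{f_-}]=A-A^*$ is not compact.

On the other hand, for $g\in L^\infty(\Omega)$, both $\scpr{T_gu_-}{u_+}$ and $\scpr{T_gu_+}{u_-}$ equal $\int g|e_0|^2\dd z+o(1)$ by \eqref{eq:u}. Therefore
\[\tfrac1{12}=\lim\bigl|\scpr{(A-T_g)u_-}{u_+}-\scpr{(A-T_g)u_+}{u_-}\bigr|\le4\norm{A-T_g}_e.\qedhere\]
\end{proof}

\end{document}
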